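\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\dist}{dist}

\title{Fair Allocation of Conflicting Items\\ with Linearly Many Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of indivisible items is to be divided among $n$ agents so that every
bundle is an independent set in a given conflict graph. Such a division exists
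as soon as $n$ exceeds the maximum degree $\Delta$ of the graph, but Hummel and
Hetland showed that it cannot always be made envy-free up to one good (EF1), and
asked when it can. We prove that a constant factor more agents is always enough.
A complete, feasible EF1 allocation exists whenever $n\ge 50\Delta$ and $n$ is
either a prime power or larger than an absolute constant. The graph and the
number of items are unrestricted, and the agents may have different, arbitrary
monotone valuations. The bound is optimal up to the constant factor, even for
identical additive valuations. A linear bound was previously known only for
additive agents with common preferences.
\end{abstract}

\section{Introduction}

A basic theorem of fair division, due to Lipton et al.~\cite{Lipton}, says that
indivisible goods can always be allocated in a way that is \emph{envy-free up to
one good} (EF1). The agents may disagree completely, and nothing is assumed about
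their valuations except that more is better. The proof hands out the items one
at a time, always to an agent whom nobody envies.

This argument breaks down when some pairs of items cannot be held together, as
with overlapping shifts or incompatible offices. The only unenvied agent may be
unable to accept any of the remaining items. Hummel and Hetland~\cite{HH} studied
complete allocations under such constraints, described by a \emph{conflict
graph} of maximum degree $\Delta$. They found that EF1 can fail on every graph
when $n\le\Delta$, that it can still fail when $n=\Delta+1$, and that it can be
achieved for additive valuations when no connected component has more than $n$
items. They left open what happens between these extremes. The gap is wide,
since a component may be arbitrarily large even if each item has only two
conflicts. The central question is whether a local condition is enough: how many
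agents, as a function of $\Delta$ alone, guarantee an EF1 allocation?

\paragraph{Our contributions.}
We answer this question up to a constant factor, for the whole class of
valuations covered by the theorem of Lipton et al. For agents with arbitrary
monotone valuations, a complete and feasible EF1 allocation exists
(i) if $n$ is a prime power and $n\ge48\Delta$ (Theorem~\ref{thm:prime}); and
(ii) if $n\ge\max\{50\Delta,n_0\}$, where $n_0$ is an absolute constant
(Theorem~\ref{thm:main}).
Together with known counterexamples, this shows that the number of agents needed
is $\Theta(\Delta)$, and lies between $3\Delta/2$ and $50\Delta$ for large
$\Delta$ (Corollary~\ref{cor:threshold}). Thus fairness costs only a constant
factor more agents than feasibility does. The proof is topological and does not
yield a polynomial-time algorithm.

\paragraph{Prior work.}
Conflict graphs were brought into fair division by Chiarelli et
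al.~\cite{Chiarelli}. The result of Hummel and Hetland on small components rests
on the algorithm of Biswas and Barman~\cite{BB} for cardinality constraints.
Barman and Viswanathan~\cite{BV} and Markakis and Samaris~\cite{MS} showed that
about $3\Delta/2$ agents may be needed, even for identical additive valuations.
The closest positive result is due to Haviv~\cite{Haviv}, who extended an
argument of Equbal et al.~\cite{Equbal} for paths and proved that $3\Delta-1$
agents suffice for additive valuations with a common ranking of the items. That
proof cuts the ranking into blocks of $n$ items and applies a strong coloring
theorem, so the agents must agree on the blocks. For general additive valuations,
Markakis and Samaris obtain EF1 when $\Delta\le2n/3$ and there are at most $2n$
items. Other work relaxes the problem, by accepting maximal instead of complete
allocations~\cite{Equbal} or by tolerating some violated conflicts~\cite{YY}.

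Equivariant topology has been used to divide a cake among a prime-power number
of agents~\cite{AK,PZ}. For indivisible items it has given nearly balanced
allocations that are envy-free up to two goods, again for prime
powers~\cite{DI}, and balanced EF1 allocations for three agents~\cite{Dupre}.
Complexes of partial colorings also appear in Tverberg theory~\cite{EN}. We
credit the individual tools where they are used.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, and abbreviate $S\cup\{g\}$ and $S\setminus\{g\}$
to $S+g$ and $S-g$.

\begin{definition}
A \emph{problem instance} $(N,M,V,G)$ consists of a set $N=[n]$ of agents, a set
$M$ of $m\ge1$ items, a family $V=(v_i)_{i\in N}$ of valuations and a conflict
graph $G$ on $M$. A \emph{valuation} is a function $v:2^M\to\R_{\ge0}$ with
$v(\emptyset)=0$ and $v(S)\le v(T)$ for $S\subseteq T$.
\end{definition}

\noindent
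The maximum degree of $G$ is $\Delta(G)$, and $\Gamma(S)$ is the set of items
with a neighbor in $S$. An \emph{allocation} is a partition
$\langle A_1,\dots,A_n\rangle$ of all of $M$ into possibly empty \emph{bundles};
thus allocations are always complete. It is \emph{feasible} if each bundle is
independent in $G$. For a valuation $v$, let
\[
  v^-(S)=\min_{g\in S}v(S-g),\qquad v^-(\emptyset)=0 .
\]
The function $v^-$ is monotone, and $v^-(S+g)\le v(S)$ for all $S$ and $g$.

\begin{definition}
An allocation is \emph{envy-free up to one good} (EF1) if
$v_i(A_i)\ge v_i^-(A_j)$ for all $i,j\in N$.
\end{definition}

\paragraph{Cubes and connectivity.}
All homology and cohomology has coefficients in a fixed prime field
$\mathbb F_p$. For a finite set $L$, a \emph{cube} of $[0,1]^L$ is obtained by
declaring each coordinate to be zero, \emph{fractional} (in $(0,1)$) or
\emph{full} (equal to $1$). Its \emph{support} is the set of nonzero
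coordinates. A set of cubes is \emph{closed} if it contains the faces of its
members, and a \emph{region} is a difference of two closed sets. The homology of
a region $\cS$ is that of the relative cellular chain complex spanned by its
cubes. We let $h(\cS)$ be the least degree in which this homology is nonzero, or
$\infty$ if there is none. If $\cS'$ is closed in $\cS$ and
$\cS''=\cS\setminus\cS'$, the long exact sequence gives
\begin{align}
 h(\cS)&\ge\min\{h(\cS'),\,h(\cS'')\},\label{eq:whole}\\
 h(\cS')&\ge\min\{h(\cS),\,h(\cS'')-1\},\label{eq:closed}\\
 h(\cS'')&\ge\min\{h(\cS),\,h(\cS')+1\}.\label{eq:open}
\end{align}
A region is \emph{filtered} by a partition into pieces if the pieces can be
ordered so that every initial union is closed in it. By \eqref{eq:whole}, a lower
bound on $h$ for all the pieces then holds for the region.

A \emph{complex} $\cK$ on $L$ is a nonempty family of subsets of $L$ that is
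closed under taking subsets, and $\cK[L']$ is its restriction to
$L'\subseteq L$. Let $\eta(\cK)$ be the value of $h$ on the region of cubes that
have their support in $\cK$ and no full coordinate. Equivalently, $\eta(\cK)$ is
the least $i$ with $\widetilde H_{i-1}(\cK)\ne0$. So $\eta(\cK)\ge1$ if $\cK$ has
a vertex, $\eta(\cK)\ge2$ if it is also connected, and $\eta$ is additive under
joins. A space is \emph{acyclic below $t$} if it is nonempty and its reduced
homology vanishes in all degrees less than $t$.

The next two lemmas are essentially known. The first is a standard bound from
the work of Aharoni and Haxell~\cite{AH} and Meshulam~\cite{Meshulam}. The second
is a relative form of the topological Hall theorem with surplus, for which see
Wdowinski~\cite{Wdowinski}.

\begin{lemma}\label{lem:ind}
If a graph has $\ell$ vertices and maximum degree at most $D$, where $D\ge1$,
then its complex of independent sets has $\eta\ge\ell/(2D)$.
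\end{lemma}

\begin{proof}
Use induction on the number of edges. Without edges, either $\ell=0$ or
$\eta=\infty$. Deleting an edge $ab$ adds the independent sets that contain both
$a$ and $b$. Apart from these two vertices, they are the independent sets of the
graph left after removing the at most $2D$ vertices of $\Gamma(\{a,b\})$. They
therefore form a region with $h\ge2+(\ell-2D)/(2D)$, and \eqref{eq:closed}
applies.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\cK$ be a complex on $L$, and let $L_0$ and $L_i$, $i\in I$, be disjoint
subsets of $L$. Let $\cY$ be the region of cubes with support in $\cK$ and no
full coordinate in $L_0$. Let $\cZ$ consist of the cubes of $\cY$ that
\emph{cover} every $i\in I$, meaning that they have a full coordinate in each
$L_i$.
\begin{enumerate}
\item[(i)] We have $h(\cY)=\eta(\cK[L_0])$.
\item[(ii)] If $\eta(\cK[L_0\cup\bigcup_{i\in J}L_i])\ge|J|+t$ for all nonempty
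$J\subseteq I$, then $h(\cY\setminus\cZ)\ge t+1$. If also $L_0=\emptyset$ and
$t\ge1$, then $\cZ$ is acyclic below $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a coordinate outside $L_0$, the cubes of $\cY$ in which it is fractional
correspond to those in which it is full. Together they span the mapping cone of
an identity map, so removing them does not change the homology. Doing this for
each coordinate outside $L_0$ in turn proves (i).

For disjoint $J,J'\subseteq I$, let $\cY(J,J')$ consist of the cubes of $\cY$
that cover no element of $J$ and every element of $J'$. We claim that
$h(\cY(J,J'))\ge|J|+t$ when $J\ne\emptyset$. For $J'=\emptyset$ this follows from
(i), applied with $L_0\cup\bigcup_{i\in J}L_i$ in place of $L_0$. The region
$\cY(J,J'+i)$ is closed in $\cY(J,J')$, with complement $\cY(J+i,J')$, so the
claim follows from \eqref{eq:closed} by induction on $|J'|$. After ordering $I$,
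the regions $\cY(\{i\},\{i':i'<i\})$ filter $\cY\setminus\cZ$, which gives the
bound. Finally, if $L_0=\emptyset$, then $\cY$ is a star-shaped space, so
$H_i(\cY,\cZ)\cong\widetilde H_{i-1}(\cZ)$.
\end{proof}

\paragraph{Symmetry.}
Let $q\ge3$ be a power of $p$, and let $Q$ be the elementary abelian group of
order $q$. We use $Q$ to index $q$ bundles, which it permutes by translation. Let
$\R^Q_0$ be the space of vectors in $\R^Q$ with sum zero, and let
$\omega\in H^{q-1}(BQ)$ be the Euler class of this representation. As in the
proof of the topological Tverberg theorem~\cite{Volovikov,BZ}, $\omega$ is a
nonzero element of a polynomial subring of $H^*(BQ)$, so $\omega^2\ne0$. A
$Q$-space $X$ \emph{carries} $\alpha\in\{\omega,\omega^2\}$ if the image of
$\alpha$ in the Borel cohomology $H_Q^*(X)$ is nonzero. We use three standard
facts.
\begin{enumerate}
\item[(E1)] If $X$ carries $\alpha$ and maps equivariantly to $X'$, then $X'$
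carries $\alpha$.
\item[(E2)] If $X$ carries $\alpha$, and $X'\subseteq X$ is invariant with
$H_i(X,X')=0$ for $i\le\deg\alpha$, then $X'$ carries $\alpha$. Any $Q$-space
that is acyclic below $\deg\alpha$ carries $\alpha$.
\item[(E3)] The space $\R_0^Q\setminus\{0\}$ does not carry $\omega$.
\end{enumerate}
Here (E2) comes from the spectral sequence of the Borel construction. Part (i)
of the next lemma is a form of the constraint method of Blagojevi\'c, Frick and
Ziegler~\cite{BFZ}.

\begin{lemma}\label{lem:zero}
Let $X$ be a compact polyhedron with a piecewise linear action of $Q$.
\begin{enumerate}
\item[(i)] If $X$ carries $\omega^2$ and is a union of subpolyhedra $X_j$,
$j\in Q$, which $Q$ permutes as it does their indices, then $\bigcap_jX_j$
carries $\omega$.
\item[(ii)] Suppose that $X$ carries $\omega$, and let $Q$ act trivially on
$[0,1]^r$. Let $f:X\times[0,1]^r\to\R_0^Q$ be continuous and equivariant. For
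$s\in[r]$, let $f_s:X\times[0,1]^r\to\R$ be continuous and invariant, with
$f_s(x,t)\le0$ if $t_s=0$ and $f_s(x,t)\ge0$ if $t_s=1$. Then $f,f_1,\dots,f_r$
have a common zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At each point, one of the distances to the sets $X_j$ is zero. Outside
$\bigcap_jX_j$ these distances are therefore not all equal, and subtracting their
mean gives an equivariant map to $\R_0^Q\setminus\{0\}$. The intersection is an
equivariant retract of an invariant open neighborhood. If it did not carry
$\omega$, then $X$ would be covered by two invariant open sets on which $\omega$
vanishes, and $\omega^2$ would vanish on $X$.

(ii) By perturbation and compactness we may assume that the boundary
inequalities are strict. Put $Y=X\times[0,1]^r$,
$Y'=X\times\partial[0,1]^r$ and $\bar f=(f_1,\dots,f_r)$. Let
$\iota\in H^r_Q(Y,\{\bar f\ne0\})$ be the pullback of a generator of
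$H^r(\R^r,\R^r\setminus\{0\})$. As a map of the pair $(Y,Y')$, $\bar f$ is
linearly homotopic to $t-(\frac12,\dots,\frac12)$. Hence $\omega\iota$ restricts
to a nonzero class in $H_Q^*(Y,Y')$, by the K\"unneth formula. By (E3), $\omega$
lifts to $H_Q^*(Y,\{f\ne0\})$, so $\omega\iota$ lifts to
$H_Q^*(Y,\{f\ne0\}\cup\{\bar f\ne0\})$. Without a common zero, this group would
be trivial.
\end{proof}

\section{Envy-Freeness with Linearly Many Agents}\label{sec:theory}

We look for a fractional allocation that is envy-free with respect to suitable
\emph{virtual values}, and then round it. Section~\ref{sec:virtual} defines these
values so that a bundle can be rounded however many fractional items it has, and
can also absorb one designated item that is left over elsewhere.
Section~\ref{sec:space} shows that the fractional allocations in which all
leftovers can be absorbed form a space that carries $\omega$. This settles the
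prime-power case in Section~\ref{sec:prime}. In Section~\ref{sec:all} we reach
other values of $n$ by adding a few bundles that are tailored to individual
agents.

\subsection{Virtual Values}\label{sec:virtual}

Virtual values were used for connected EF1 allocations by Bil\`o et
al.~\cite{Bilo} and Igarashi~\cite{Igarashi}. Ours build on an observation of
Budish~\cite{Budish}: a set that is only slightly over budget becomes affordable
when one item is removed.

The state of a single bundle is a pair $y,z\in[0,1]^M$, where $z$ has at most one
nonzero coordinate. The number $y_g$ is the extent to which item $g$ is offered
to the bundle, and $z_e=1$ means that the bundle must be able to absorb item $e$.
The \emph{cost} of a set $S$ is $c(S)=\sum_{g\in S}(1-y_g)$. Put $\theta=1/(4m)$,
and let $\varphi$ be $1$ on $(-\infty,\frac12]$, $0$ on
$[\frac12+\theta,\infty)$ and linear in between.

\begin{definition}
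The \emph{virtual value} of the state $(y,z)$ under a valuation $v$ is
\[
 u(v)=\max_{S\subseteq M,\;e\in M}\;
 \max\bigl\{\varphi(c(S))\,v(S),\;\;z_e\,\varphi(c(S)-\theta)\,v^-(S+e)\bigr\}.
\]
A set $A$ is \emph{safe} for the state if $v^-(A)\le u(v)$ for every valuation
$v$.
\end{definition}

\noindent
The virtual value is continuous in $(y,z)$. The purpose of its second term is
easiest to see with two items.

\begin{example}
Let $z_e=1$, and let $a\ne e$ be the only item offered. As $y_a$ grows from $0$
to $1$, the virtual value first rises to $\min\{v(a),v(e)\}$ and then to $v(a)$.
In the first phase the owner is content with either item, so $e$ can replace
$a$. In the second phase $\{a,e\}$ is safe, so $e$ can be added to $a$. The
change of phase happens at the same point for every valuation.
\end{example}

\begin{lemma}\label{lem:virtual}
For a state $(y,z)$, let $B=\{g:y_g=1\}$ and $C=\{g:y_g>0\}$.
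\begin{enumerate}
\item[(i)] We have $v(B)\le u(v)\le v(C)$ for every valuation $v$. The set $B$ is
safe, as is $B+g$ for every item $g$.
\item[(ii)] For every valuation $v_0$ there is a safe set $S$ with
$B\subseteq S\subseteq C$ and $v_0(S)\ge u(v_0)$ that has the following property.
If $z_e=1$ and $e\notin S$, then either $S+e$, or $S-x+e$ for some
$x\in S\setminus B$, is safe and has $v_0$-value at least $u(v_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $S$ \emph{cheap} if $c(S)\le\frac12$, and \emph{relevant} if
$c(S)<\frac12+2\theta$. Only relevant sets give positive terms in the definition
of $u(v)$, and both terms for $S$ are at most $v(S)$. A relevant set costs less
than $1$, so it lies in $C$. A cheap set $S$ has $v(S)\le u(v)$ for all $v$, so it
is safe and remains safe when one item is added. As $B$ is cheap, (i) follows.

If $S$ is relevant but not cheap, its most costly item $x$ costs more than
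$1/(2m)=2\theta$. Then $x\notin B$ and $S-x$ is cheap. In particular, every
relevant set is safe.

For (ii), take a relevant set $S$ that attains the maximum for $v_0$. Adding $B$
to $S$ leaves its cost unchanged and decreases neither term, so we may assume
$B\subseteq S$. Then $S$ is safe and $v_0(S)\ge u(v_0)$. Suppose that $z_e=1$ and
$e\notin S$. If $c(S)\le\frac12+\theta$, the second term shows that $S+e$ is
safe, and $v_0(S+e)\ge u(v_0)$ by monotonicity. Otherwise the first term for $S$
is zero. With $x$ as above, we get $u(v_0)\le v_0^-(S+e)\le v_0(S-x+e)$, and
$S-x+e$ is safe because $S-x$ is cheap.
\end{proof}

\subsection{Fractional Allocations}\label{sec:space}

In this subsection and the next, we fix a prime power $q$, positive integers
$\Delta$, $d$ and $K$, and a partition of $M$ into $K$ possibly empty
\emph{classes}, such that
\begin{equation}\label{eq:standing}
 \Delta(G)\le\Delta\le q/48,\qquad 4dK\le q,\qquad
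 \text{no item has more than $d$ neighbors in one class.}
\end{equation}
Let $\xi(S)$ be the least number of items that must be removed from $S$ for the
rest to meet at most four classes. The classes are needed only in
Section~\ref{sec:all}. For the prime-power case one may take $K=1$ and
$d=\Delta$, so that $\xi=0$.

For $y\in[0,1]^{M\times Q}$, write
\[
 B_j=\{g:y_{gj}=1\},\qquad C_j=\{g:y_{gj}>0\},\qquad
 U=M\setminus\textstyle\bigcup_jB_j ,
\]
and define the \emph{load} of a set $S$ as
\[
 \lambda_U(S)=\max\bigl\{|\Gamma(S)\cap U|/\Delta,\;\xi(S)\bigr\}.
\]
The load is monotone in both $S$ and $U$, and adding an item to $S$ raises it by
at most $1$. We consider the following conditions on
$y,z\in[0,1]^{M\times Q}$.
\begin{enumerate}
\item[(C1)] The sets $C_j$ are pairwise disjoint.
\item[(C2)] The sets $C_j$ are independent.
\item[(C3)] $|U|+\sum_j\xi(B_j)\le4q$.
\item[(C4)] $\lambda_U(C_j)\le38$ for all $j$.
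\item[(C5)] For each $j$, at most one item $g$ has $z_{gj}>0$, and this item is
not in $\Gamma(C_j)$.
\item[(C6)] Either $|U|\le q-2\Delta$, or each $g\in U$ has $z_{gj}=1$ for some
$j$.
\end{enumerate}
Condition (C6) offers two ways of absorbing leftovers. Either there are few
enough to place them greedily, or each has a designated bundle. Condition (C4)
keeps any one bundle from being in conflict with most of them.

Let $X$ be the space of all $y$ satisfying (C1)--(C4), and $F$ the space of all
$(y,z)$ satisfying (C1)--(C6). Passing to a face of a cube can only shrink $U$
and the sets $C_j$, and each item that enters some $B_j$ leaves $U$. Hence every
initial segment of the list of conditions defines a closed, $Q$-invariant set of
cubes. An item has neighbors in at most $\Delta$ of the disjoint sets $B_j$, so
(C1) and (C3) give
\begin{equation}\label{eq:load}
 \sum_j\lambda_U(B_j)\le|U|+\sum_j\xi(B_j)\le4q .
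\end{equation}

\begin{lemma}\label{lem:X}
The space $X$ carries $\omega$.
\end{lemma}

\begin{proof}
We first decide which bundles may use which classes. Give each class $8d$
\emph{slots}, so that there are at most $2q$ slots in total. Let $\Pi$ be the
space of vectors $w$, with a coordinate $w_{\sigma j}\in[0,1]$ for each slot
$\sigma$ and each $j\in Q$, such that each $j$ has at most four nonzero
coordinates and each slot has a full one. Restricted to a nonempty set $J$ of
slots, the complex of permitted supports is a join of $q$ copies of
$\{J'\subseteq J:|J'|\le4\}$. Each copy has $\eta\ge4$, so the join has
$\eta\ge4q\ge|J|+2q$. By Lemma~\ref{lem:cover}, $\Pi$ is acyclic below $2q$.

Next we place the items. The \emph{options} of an item $g$ are the triples
$(g,\sigma,j)$, where $\sigma$ is a slot of the class of $g$ and $j\in Q$, and
the pairs $(g,i)$, where $i$ is one of $2q$ \emph{tokens}. Two triples
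\emph{clash} if they have adjacent items and the same $j$, and two pairs clash if
they have the same token. Given $w\in\Pi$, the triple $(g,\sigma,j)$ is
\emph{enabled} if $w_{\sigma j}=1$. Let $\Omega_w$ be the space of vectors $x$,
with a coordinate in $[0,1]$ for each option, such that the support of $x$ is
clash-free and consists of pairs and enabled triples, and each item has a full
coordinate.

Each item has at least $8d$ enabled triples. A triple clashes with at most $4d$
enabled ones, since its bundle has at most four slots and its item has at most
$d$ neighbors in the class of each. By Lemma~\ref{lem:ind}, the clash-free sets
of enabled triples of a nonempty set $J$ of items form a complex with
$\eta\ge|J|$. Each token contributes a further join factor with $\eta\ge1$. So
$\Omega_w$ is acyclic below $2q$, by Lemma~\ref{lem:cover}.

The compact polyhedron $\Omega=\{(w,x):w\in\Pi,\ x\in\Omega_w\}$ thus maps onto
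$\Pi$ with fibers that are acyclic below $2q$. By the Vietoris--Begle
theorem~\cite{Spanier}, such a map induces isomorphisms in cohomology in degrees
below $2q$. Hence $\Omega$ is acyclic below $2q$, and it carries $\omega^2$ by
(E2).

Now forget $w$, and divide the coordinates of each item by their sum. This maps
$\Omega$ equivariantly into a product of simplices, one for each item. The image
lies in the subcomplex $\Omega'$ of points whose support is clash-free and, for
each $j$, has triples from at most four classes. By (E1) and (E2), the
$(2q-2)$-skeleton of $\Omega'$ carries $\omega^2$. On this skeleton, at most
$2q-2$ items have more than one option in the support, and at most $2q$ items use
a token. Setting
\[
 y_{gj}=\max\Bigl\{0,\;2\sum_\sigma x_{(g,\sigma,j)}-1\Bigr\}
\]
therefore gives disjoint independent sets $C_j$ with $\xi(C_j)=0$, and
$|U|\le4q$. By (E1), the space $X'$ defined by (C1)--(C3) carries $\omega^2$.

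At any point of $X'$, \eqref{eq:load} gives
$\sum_j\lambda_U(C_j)\le4q+|U|\le8q$. So the subcomplexes
$X_j=\{y\in X':\lambda_U(C_j)\le38\}$ cover $X'$. Their intersection is $X$, and
Lemma~\ref{lem:zero}(i) applies.
\end{proof}

\noindent
A point of $X$ may have up to $4q$ unsettled items, which is too many to absorb.
The next lemma, which is the core of the proof, shows that we can insist on (C6)
without losing the class $\omega$.

\begin{lemma}\label{lem:F}
The space $F$ carries $\omega$.
\end{lemma}

\begin{proof}
Let $Y$ be the space defined by (C1)--(C5). It contains $X\times\{0\}$, so it
carries $\omega$. By (E2), it suffices to prove $h(Y\setminus F)\ge q$.

Passing to a face can only enlarge the sets $B_j$, so $Y\setminus F$ is filtered
according to the tuple $(B_j)_{j\in Q}$. Fix a tuple that occurs, and put
$k=|U|$. Then
\[
 q-2\Delta<k\le4q .
\]
Call a set \emph{admissible} if it is independent and has load at most $38$. The
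piece belonging to our tuple has coordinates $y_{gj}$ for $g\in U$ and $z_{gj}$
for $g\in M$, and consists of the cubes in which
\begin{enumerate}
\item[(a)] no $y$-coordinate is full, each $C_j=B_j\cup\{g\in U:y_{gj}>0\}$ is
admissible, and (C5) holds;
\item[(b)] some item of $U$ has no full $z$-coordinate; and
\item[(c)] each item of $U$ has at most one nonzero $y$-coordinate.
\end{enumerate}

\emph{Removing condition (c).}
Order $Q$ linearly. A \emph{pattern} replaces (c), separately for each $g\in U$,
by one of three requirements. If $g$ is \emph{single}, it has at most one nonzero
$y$-coordinate, as before. If $g$ is \emph{free}, there is no requirement. If $g$
is \emph{tied} to a pair $j<j'$, then these are the two largest indices at which
it has a nonzero $y$-coordinate. We claim that the region defined by (a), (b) and
any pattern satisfies
\begin{equation}\label{eq:pattern}
 h\ge q+(\text{number of tied items}).
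\end{equation}
The pattern in which all items are single then gives the lemma.

The region with $g$ single is closed in the region with $g$ free. Its complement
is filtered by the regions with $g$ tied, where pairs are ordered first by their
larger and then by their smaller index. By \eqref{eq:closed} and induction on the
number of single items, it is enough to prove \eqref{eq:pattern} for patterns
without single items.

Fix such a pattern, with $f$ free items and $k-f$ tied ones. Let $S_j$ consist of
$B_j$ and the items tied to a pair containing $j$. We may assume that every $S_j$
is admissible, as the region is empty otherwise. No item lies in more than two of
the sets $S_j$. Together with \eqref{eq:load}, this gives
\begin{equation}\label{eq:double}
 |\{j:g\in\Gamma(S_j)\}|\le2\Delta\quad(g\in M),\qquad
 \sum_j\lambda_U(S_j)\le4q+2k\le12q .
\end{equation}

Let $L_0$ be the set of $y$-coordinates that the pattern leaves undetermined.
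These are all coordinates of the free items, and the coordinates of each tied
item below its pair. For $g\in U$, let $L_g$ be the set of $z$-coordinates of
$g$. Let $\cK$ be the complex, on $L_0$ and all the $z$-coordinates, of supports
permitted by (a) when each $C_j$ contains $S_j$. Since (a) treats the bundles
separately, $\cK$ is a join of $q$ complexes, one for each bundle. Define $\cY$
and $\cZ$ as in Lemma~\ref{lem:cover}, with $I=U$. Our region is the product of
$\cY\setminus\cZ$ with $2(k-f)$ coordinates that are always fractional, and these
shift its homology by $2(k-f)$. So \eqref{eq:pattern} amounts to
\begin{equation}\label{eq:goal}
 h(\cY\setminus\cZ)\ge q-k+f .
\end{equation}

\emph{Case 1 ($f=0$).}
Let $J\subseteq U$ be nonempty. In the join $\cK[L_0\cup\bigcup_{g\in J}L_g]$,
the factor of bundle $j$ has a vertex whenever $J\not\subseteq\Gamma(S_j)$. If
$|J|>38\Delta$, this holds for every $j$, because $S_j$ is admissible, and so
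$\eta\ge q\ge|J|+q-k$. If $|J|\le38\Delta$, it holds for at least $q-2\Delta$
bundles, by \eqref{eq:double}, and so
$\eta\ge q-2\Delta\ge40\Delta\ge|J|+q-k$. Lemma~\ref{lem:cover}(ii) now gives
\eqref{eq:goal}.

\emph{Case 2 ($f\ge1$).}
By \eqref{eq:open}, it suffices to bound both $h(\cY)$ and $h(\cZ)$ from below by
$q-k+f$. For a set $R\in\cK$ of $z$-coordinates, let
$\cL(R)=\{T\subseteq L_0:T\cup R\in\cK\}$. Lemma~\ref{lem:cover}(i) gives
$h(\cY)=\eta(\cL(\emptyset))$. The region $\cZ$ is filtered according to the
$z$-part of its cubes, and a piece whose $z$-part has support $R$ satisfies
$h\ge\eta(\cL(R))$. Such a set $R$ has at most $q$ elements, and includes a
coordinate of every item of $U$. So for any item $g$, at most
$q-(k-\Delta)<3\Delta$ elements of $R$ belong to neighbors of $g$. The empty set
has this last property too. It remains to show that the property implies
$\eta(\cL(R))\ge q-k+f$.

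Write $\cL(R)$ as a join of complexes $\cL_j$, one for each bundle, and identify
their vertices with items. Call a free item $g$ \emph{available} at $j$ if
$g\notin\Gamma(S_j)$ and $g$ is not adjacent to an item $e$ with $z_{ej}\in R$.
Each free item is unavailable at no more than $2\Delta+3\Delta$ bundles. Thus at
most $15\Delta/2\le q/6$ bundles have fewer than $f/3$ available items. By
\eqref{eq:double}, at most $q/3$ bundles have $\lambda_U(S_j)>36$. This leaves at
least $q/2$ bundles with load at most $36$ and at least $f/3$ available items.
For such a bundle $j$, every available item is a vertex of $\cL_j$, and any two
vertices of $\cL_j$ that are nonadjacent in $G$ span an edge of $\cL_j$.

If $f\le6\Delta$, we use only that these factors have a vertex, and get
$\eta(\cL(R))\ge q/2\ge8\Delta\ge q-k+f$. If $f>6\Delta$, each of them has more
than $2\Delta$ available items. For any two of its vertices, some available item
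is then adjacent in $G$ to neither, so the factor is connected. Hence
$\eta(\cL(R))\ge q\ge q-k+f$.
\end{proof}

\subsection{A Prime-Power Number of Agents}\label{sec:prime}

We now find an almost envy-free point and round it. With Section~\ref{sec:all} in
mind, we allow $r$ additional agents, each of whom is fully satisfied by a
\emph{reserve} $R_s$. A reserve is only a source of items for one of the bundles,
and that bundle need not end up with agent $s$.

\begin{proposition}\label{prop:main}
Consider a problem instance satisfying \eqref{eq:standing}, with $n=q+r$ agents,
where $0\le r\le\Delta$. Let $R_1,\dots,R_r$ be disjoint sets of items with
$v_s(R_s)=v_s(M)$ for $s\in[r]$. Then there is an EF1 allocation in which each
bundle is either a subset of some $R_s$ or an independent set $A$ with
$\xi(A)\le39$.
\end{proposition}

\begin{proof}
We use $q$ \emph{regular} bundles, indexed by $Q$, and $r$ \emph{special}
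bundles, indexed by $[r]$. A point $(y,z,t)\in F\times[0,1]^r$ gives each bundle
a state, as follows. Enumerate $R_s=\{g_1,\dots,g_\ell\}$, let
$\operatorname{clip}(x)=\min\{1,\max\{0,x\}\}$, and put
\[
 a(g_i)=\operatorname{clip}(2\ell t_s-2i+2),\qquad
 y'_{g_is}=\operatorname{clip}(2\ell t_s-2i+1).
\]
Let $y'_{gs}=0$ for $g\notin R_s$, and let $a(g)=0$ outside the reserves. For
$j\in Q$, put $y'_{gj}=(1-a(g))\,y_{gj}$. Thus, as $t_s$ grows, the items of
$R_s$ are in turn withdrawn from the regular bundles and then offered to bundle
$s$. A regular bundle $j$ has the state $(y'_{\cdot j},z_{\cdot j})$, and a
special bundle $s$ has the state $(y'_{\cdot s},0)$. We write $u_l(v)$ for the
virtual value of bundle $l$.

\emph{Rounding.}
We claim that for every point, and every bijection assigning an owner to each
bundle, there is an allocation of the required form in which each set $A_l$ is
safe for the state of bundle $l$, and is worth at least its virtual value to its
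owner.

Call an item $g$ \emph{ordinary} if $a(g)=0$. Among the other items of $R_s$, all
but at most one have $y'_{gs}=1$. Moreover, $y'_{gs}>0$ implies $a(g)=1$. In
particular, at most $r$ items have $0<a(g)<1$.

Start each regular bundle with the set that Lemma~\ref{lem:virtual}(ii) provides
for its owner. These sets lie in the disjoint independent sets $C_j$, and any
ordinary item that they miss is in $U$. We place the missing ordinary items
according to (C6).

Suppose first that each $g\in U$ has a bundle $j$ with $z_{gj}=1$. While some
ordinary item $e$ is unallocated, insert it into such a bundle as in
Lemma~\ref{lem:virtual}(ii). The bundle stays independent, by (C5). The insertion
may release one fractional item, which is in $U$ if it is ordinary. Each bundle
is designated for at most one item and keeps that item once it is inserted. So
each bundle is changed at most once, and the process ends.

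Suppose instead that $|U|\le q-2\Delta$. Let $f$ be the number of regular bundles
for which $y'_{\cdot j}$ has a fractional coordinate. If the set chosen for such
a bundle contains none of its fractional items, add one; the result is safe by
Lemma~\ref{lem:virtual}(i). A fractional item lies in $U$ or has $0<a(g)<1$, so
these bundles now hold at least $f-r$ items of $U$. At most
$|U|-f+r\le q-f-\Delta$ ordinary items remain. Give them to distinct bundles among
the other $q-f$ regular ones. At each step more than $\Delta$ of these bundles
are unused, so a conflict can be avoided. They remain safe, by
Lemma~\ref{lem:virtual}(i).

In both cases, each regular set $A_j$ is independent and has at most one item
outside $C_j$, so $\xi(A_j)\le39$. It contains no item with $a(g)=1$. Finally,
give each special bundle $s$ the items of $R_s$ that are still unallocated. This
set contains all items with $y'_{gs}>0$, and at most one item with $y'_{gs}<1$.
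By Lemma~\ref{lem:virtual}(i), it is safe and worth at least its virtual value.
This proves the claim.

\emph{Finding the point.}
We use the averaging argument of Gale~\cite{Gale}. For $\varepsilon>0$, define
the score of bundle $l$ for agent $i$ as
\[
 \tilde u_{il}=
 \begin{cases}
  u_l(v_i)&\text{if $l$ is regular,}\\
  u_l(v_i)-\varepsilon+2\varepsilon t_l&\text{if $l$ is special and $l=i$,}\\
  u_l(v_i)-\varepsilon&\text{if $l$ is special and $l\ne i$.}
 \end{cases}
\]
Let $D_{il}$ be proportional to
$\max\{0,\ \tilde u_{il}-\max_{l'}\tilde u_{il'}+\varepsilon\}$, scaled so that
$\sum_lD_{il}=1$. The column sums $D_l=\sum_iD_{il}$ are continuous on
$F\times[0,1]^r$. The group $Q$ permutes those of the regular bundles and fixes
those of the special ones.

If $t_s=0$, every agent gives bundle $s$ the score $-\varepsilon$, while regular
bundles have nonnegative scores, so $D_s=0$. If $t_s=1$, agent $s$ gives bundle
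$s$ the score $v_s(M)+\varepsilon$ and every other bundle a score of at most
$v_s(M)$, so $D_s\ge D_{ss}=1$. By Lemma~\ref{lem:F}, we can apply
Lemma~\ref{lem:zero}(ii) to the vector $(D_j)_{j\in Q}$ minus its mean and the
functions $D_s-1$. At a common zero, the matrix $(D_{il})$ is doubly stochastic.
Its positive entries therefore contain a perfect matching of agents to bundles.

Under this matching, no agent finds the virtual value of another bundle more than
$3\varepsilon$ above that of its own. Rounding, and indexing the sets by their
owners, gives an allocation of the required form with
$v_i(A_i)\ge v_i^-(A_{i'})-3\varepsilon$ for all $i,i'\in N$. There are finitely
many allocations, so this one is EF1 if $\varepsilon$ is small enough.
\end{proof}

\begin{theorem}\label{thm:prime}
Every problem instance in which $n$ is a prime power and $n\ge48\Delta(G)$ has a
feasible EF1 allocation.
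\end{theorem}

\begin{proof}
If $G$ has no edges, this is the theorem of Lipton et al.~\cite{Lipton}.
Otherwise, apply Proposition~\ref{prop:main} with $q=n$, $r=0$, $K=1$ and
$d=\Delta=\Delta(G)$.
\end{proof}

\subsection{Any Number of Agents}\label{sec:all}

For general $n$, we take a prime $q$ just below $n$, and need reserves for
$r=n-q$ agents. An agent need not be fully satisfied by any independent set.
However, we can cap its valuation at the value of its reserve. The cap is
harmless if no bundle in the final allocation beats the reserve by more than one
item.

To arrange this, we choose the classes at random, so that each regular bundle
lies almost entirely within a sparse random set. The reserves are selected from
random sets of twice that density. Random sets serve as a benchmark in a similar
way in the work on quantile shares~\cite{BFHN,JMR}.

Let $\mu_\pi$ be the distribution of a subset of $M$ that contains each item
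independently with probability $\pi$. For a nonempty family $\cD\subseteq2^M$,
put $\dist(S,\cD)=\min_{W\in\cD}|S\setminus W|$, which is monotone in $S$. We
compare the two densities through a one-sided inequality of a type due to
Talagrand~\cite{Talagrand}, proved by his induction.

\begin{lemma}\label{lem:tal}
If $0<\pi<1$, $\cD\ne\emptyset$ and $Z\sim\mu_{\pi/2}$, then
$\mathbb E\,2^{\dist(Z,\cD)}\le1/\mu_\pi(\cD)$.
\end{lemma}

\begin{proof}
Use induction on the size of the ground set; the empty case is trivial. Fix an
item $g$. On $M-g$, let the families $\cD_*=\{W-g:W\in\cD\}$ and
$\cD_1=\{W-g:g\in W\in\cD\}$ have $\mu_\pi$-measures $\alpha$ and $\gamma\alpha$,
where $0\le\gamma\le1$. Then $\mu_\pi(\cD)\le\alpha(1-\pi(1-\gamma))$. If
$g\notin Z$, then $\dist(Z,\cD)=\dist(Z,\cD_*)$. If $g\in Z$, the distance is at
most $1+\dist(Z-g,\cD_*)$ and, when $\gamma>0$, at most $\dist(Z-g,\cD_1)$. By
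induction,
\[
 \mathbb E\,2^{\dist(Z,\cD)}
 \le\frac1\alpha\Bigl(1-\frac\pi2+\frac\pi2\min\{2,1/\gamma\}\Bigr)
 \le\frac{1+\pi(1-\gamma)}{\alpha}\le\frac1{\mu_\pi(\cD)} .\qedhere
\]
\end{proof}

\noindent
A regular bundle may also have a few items outside its random set, so the
reserves must be allowed a few such items as well. The agents may compete for
these. We deal with this by setting aside a small set $P$ of popular items, and
by using our freedom to choose which agents get reserves.

\begin{lemma}\label{lem:reserves}
Consider a problem instance, positive integers $r\le n/4$ and $b$, and $\pi>0$
with $\pi rb\le10^{-4}$. After renumbering the agents, there are a set $P$ of at
most $800rb^2$ items, disjoint independent sets $R_1,\dots,R_r$, and families
$\cD_1,\dots,\cD_r$ with $\mu_\pi(\cD_s)\ge1/8$, such that for all $s,s'\in[r]$,
\begin{enumerate}
\item[(i)] $v_s^-(R_{s'})\le v_s(R_s)$; and
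\item[(ii)] $v_s(S)\le v_s(R_s)$ for each independent $S\subseteq M\setminus P$
with $\dist(S,\cD_s)\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $4r$ agents as candidates, let $T=8r$, and assign two of the indices in
$[T]$ to each candidate. For $a=1,\dots,T$ in turn, we define frequencies
$f_a(g)$ as follows. Put
\[
 P_a=\Bigl\{g:\sum_{a'<a}f_{a'}(g)\ge\frac1{100b}\Bigr\}.
\]
For $W\subseteq M$, consider the independent sets $S\subseteq M\setminus P_a$
with $|S\setminus W|\le b$. Let $S_a(W)$ be one that is most valuable to the
candidate of $a$, let $w_a(W)$ be its value, and let $X_a(W)=S_a(W)\setminus W$.
For $W\sim\mu_\pi$, put $f_a(g)=\Pr[g\in X_a(W)]$, and choose $\tau_a$ with
\[
 \Pr[w_a(W)<\tau_a]\le1/8\le\Pr[w_a(W)\le\tau_a].
\]
Let $P=P_{T+1}$, defined by the same formula. It contains every $P_a$, and since
$\sum_gf_a(g)\le b$, we have $|P|\le100Tb^2=800rb^2$.

\emph{Disjoint packages.}
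Sample disjoint sets $W_1,\dots,W_T$ by letting each item, independently, enter
each of them with probability $\pi$ and none of them with probability $1-T\pi$.
Call $S_a(W_a)$ \emph{package} $a$, and write $X_a=X_a(W_a)$. Put
$\rho=\pi/(1-\pi)$, so that $\rho Tb\le1/500$. Two packages can meet only in an
item of some $X_a\cap W_{a'}$ or $X_a\cap X_{a'}$, with $a\ne a'$. Given $W_a$, an
item outside it lies in $W_{a'}$ with probability $\rho$, so
\[
 \sum_{a\ne a'}\mathbb E|X_a\cap W_{a'}|\le\rho T^2b .
\]
For the other kind, let $\chi_g(W)=(\mathbf 1[g\in W]-\pi)/\sqrt{\pi(1-\pi)}$.
The products $\chi_S=\prod_{g\in S}\chi_g$ form an orthonormal basis under
$\mu_\pi$. For $a\ne a'$, the expectation of $\chi_S(W_a)\chi_{S'}(W_{a'})$ is
$(-\rho)^{|S|}$ if $S=S'$, and zero otherwise. So a function of $W_a$ and a
function of $W_{a'}$ have correlation at most $\rho$, and
\[
 \Pr[g\in X_a\cap X_{a'}]\le f_a(g)f_{a'}(g)+\rho\sqrt{f_a(g)f_{a'}(g)} .
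\]
If $f_a(g)>0$, then $g\notin P_a$, and so $\sum_{a'<a}f_{a'}(g)<1/(100b)$.
Summing, and using $\sum_g\sqrt{f_a(g)f_{a'}(g)}\le b$, we obtain
\[
 \sum_{a'<a}\mathbb E|X_a\cap X_{a'}|\le T/100+\rho T^2b .
\]
Call package $a$ \emph{spoiled} if it meets another package or if
$w_a(W_a)<\tau_a$. The expected number of spoiled packages is at most
$T/8+2(T/100+2\rho T^2b)<T/4=2r$. We can therefore fix an outcome, and $2r$
candidates whose $4r$ packages are all unspoiled. Discard the other candidates
and packages.

\emph{Removing envy.}
We use the minimal envied subsets of Chaudhury et al.~\cite{CKMS}. Each candidate
$s$ holds a subset $R_s$ of a single package, initially the empty set. A package
is \emph{untouched} if none of its items is held. While some candidate strictly
prefers an untouched package to its own set, take an inclusion-minimal subset of
this package that some candidate strictly prefers to its own set, and let that
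candidate exchange its set for the subset. Each step raises one value and lowers
none, so the process ends. By minimality, (i) holds for all candidates
throughout.

In the end at most $2r$ packages are touched, so at least $r$ candidates have one
of their own two packages untouched. Number $r$ of them $1,\dots,r$. If package
$a$ of candidate $s$ is untouched, then $v_s(R_s)\ge w_a(W_a)\ge\tau_a$. Put
$\cD_s=\{W:w_a(W)\le\tau_a\}$. A set $S$ as in (ii) is among those considered in
the definition of $w_a(W)$ for some $W\in\cD_s$, so $v_s(S)\le\tau_a$.
\end{proof}

\noindent
It remains to choose the classes. Call a partition of a subset of $M$
\emph{sparse} if no item of $M$ has more than $d$ neighbors in one class. Since
$m$ is unbounded, independent choices need not give a sparse partition. Instead
we show that a uniformly random sparse partition is random enough, using the
counting method of Rosenfeld~\cite{Rosenfeld} and Wanless and Wood~\cite{WW}.

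\begin{lemma}\label{lem:classes}
Let $\Delta\ge\Delta(G)$, $d$ and $K\ge12$ be positive integers with
$2^d\ge2\Delta$ and $d(K-4)\ge11\Delta$. Then $M$ has a sparse partition into $K$
labeled classes. In a uniformly random such partition, the union of any four
given classes is stochastically dominated by $\mu_{8/(K-4)}$.
\end{lemma}

\begin{proof}
Put $\beta=(K-4)/2$, and let $\nu(I)$ count the sparse partitions of
$I\subseteq M$ into $2\beta$ labeled classes. We show by induction on $|I|$ that
$\nu(I)\ge\beta\,\nu(I-g)$ for $g\in I$. There are $2\beta\,\nu(I-g)$ ways of
adding $g$ to a sparse partition of $I-g$. If the result is not sparse, some
neighbor of $g$ has a set $D$ of $d$ other neighbors in the class of $g$. There
are at most $\Delta\binom\Delta d$ possible sets $D$. Given $D$, the result is
determined by the class of $g$ and a sparse partition of $(I-g)\setminus D$, of
which there are at most $\beta^{-d}\nu(I-g)$, by induction. So the proportion of
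results that are not sparse is at most
\[
 \Delta\binom\Delta d\beta^{-d}
 \le\Delta\Bigl(\frac{\mathrm e\Delta}{d\beta}\Bigr)^d
 \le\Delta\Bigl(\frac{2\mathrm e}{11}\Bigr)^d\le\Delta\,2^{-d}\le\frac12 .
\]
This completes the induction. As $\nu(\emptyset)=1$, sparse partitions exist.

Let $Z$ be the union of four given classes. Condition on which items of $M-g$ lie
in each of them, and let $I$ consist of all remaining items, including $g$.
Sparsity is a separate condition on each class. So there are $\nu(I)$ completions
with $g\notin Z$, and at most $4\nu(I-g)$ with $g\in Z$. The conditional
probability that $g\in Z$ is thus at most $4/\beta=8/(K-4)$. By averaging, the
same bound holds when $Z$ is revealed one item at a time, which gives the
domination.
\end{proof}

\noindent
We can now combine the pieces.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that every problem instance with
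$n\ge\max\{50\Delta(G),n_0\}$ has a feasible EF1 allocation.
\end{theorem}

\begin{proof}
All estimates below hold once $n$ exceeds an absolute constant. Let $q$ be the
largest prime with $q\le n$, and let $r=n-q$. Baker, Harman and Pintz~\cite{BHP}
proved that $[x-x^{0.525},x]$ contains a prime for all large $x$, so
$r\le n^{0.525}$. By Theorem~\ref{thm:prime}, we may assume $r\ge1$. Put
\[
 \Delta=\Bigl\lfloor\frac q{48}\Bigr\rfloor,\quad
 K=\lceil n^{0.9}\rceil,\quad
 d=\Bigl\lfloor\frac q{4K}\Bigr\rfloor,\quad
 \pi=\frac{16}{K-4},\quad
 b=39+\lceil6\log_2n\rceil .
\]
Then $r\le\Delta$ and $\pi rb=o(1)$, so Lemma~\ref{lem:reserves} provides $P$,
$R_s$ and $\cD_s$, with $|P|=o(n)$. Let $G'$ be obtained from $G$ by making $P$ a
clique. Its maximum degree is at most $n/50+o(n)\le\Delta$.

Since $2^d\ge2\Delta$ and $d(K-4)=(1-o(1))q/4\ge11\Delta$, we can apply
Lemma~\ref{lem:classes} to $G'$. Let $Z$ be the union of four given classes, and
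let $s\in[r]$. By the domination, Lemma~\ref{lem:tal} and Markov's inequality,
\[
 \Pr[\dist(Z,\cD_s)>b-39]\le8n^{-6}.
\]
There are at most $n^5$ choices of $s$ and the four classes. So we may fix a
sparse partition in which $\dist(Z,\cD_s)\le b-39$ for all of them. Now
\eqref{eq:standing} holds for $G'$.

Replace $v_s$ by $v'_s=\min\{v_s,v_s(R_s)\}$ for $s\in[r]$, and keep the other
valuations. Apply Proposition~\ref{prop:main} to these valuations and the graph
$G'$. The resulting allocation is feasible for $G$, as the reserves are
independent in $G$. We claim that each of its bundles $A$ satisfies
\begin{equation}\label{eq:cap}
 v_s^-(A)\le v_s(R_s)\qquad\text{for all }s\in[r].
\end{equation}
If $A$ is a subset of a reserve, this follows from Lemma~\ref{lem:reserves}(i).
Otherwise, $A$ has at most $39$ items outside some four classes, so
$\dist(A,\cD_s)\le b$. Being independent in $G'$, it has at most one item in $P$.
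Hence $v_s^-(A)\le v_s(A\setminus P)\le v_s(R_s)$, by
Lemma~\ref{lem:reserves}(ii).

By \eqref{eq:cap}, the cap does not affect $v_s^-(A)$. If $A_s$ is the bundle of
agent $s$, we get
\[
 v_s(A_s)\ge v'_s(A_s)\ge(v'_s)^-(A)=v_s^-(A).
\]
The allocation is therefore EF1 for the original valuations.
\end{proof}

\noindent
In particular, there is an absolute constant $C$ such that $n\ge C\Delta(G)$
always suffices. Only the constant can be improved. Let $n^*(\Delta)$ be the
least number such that every instance with $\Delta(G)\le\Delta$ and at least
$n^*(\Delta)$ agents has a feasible EF1 allocation.

\begin{corollary}\label{cor:threshold}
The number $n^*(\Delta)$ is finite for every $\Delta$, and
$3\Delta/2\le n^*(\Delta)\le50\Delta$ for all large $\Delta$.
\end{corollary}

\begin{proof}
Finiteness and the upper bound follow from Theorem~\ref{thm:main}. Whenever
$n\ge4$ and $(2n+1)/3\le\Delta\le n-1$, Markakis and Samaris~\cite{MS} give an
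instance with maximum degree $\Delta$ and identical additive valuations that has
no feasible EF1 allocation. Take $n=\lceil3\Delta/2\rceil-1$.
\end{proof}

\section{Discussion}

Under item conflicts, the existence of EF1 allocations is governed, up to a
constant factor, by the same local quantity as feasibility. The size of the
components plays no role in our bound, and neither does additivity or agreement
among the agents. For additive valuations, summing the EF1 inequalities also
shows that each agent gets its full proportional share $v_i(M)/n$, up to the
value of one item.

We have not optimized the constant $50$, and the value of $n_0$ that comes out of
the proof is very large. The exact threshold remains open. In particular, we do
not know whether differing or non-additive valuations ever require more agents
than identical additive ones. Prime powers enter only through
Section~\ref{sec:prelim}, and an argument that treats all $n$ alike might remove
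$n_0$.

The main remaining question is computational. For common additive preferences,
an EF1 allocation can be found in polynomial time when
$n\ge(3+\varepsilon)\Delta$~\cite{Haviv}. Our proof locates a zero of an
equivariant map and optimizes over independent sets, and we do not know an
efficient substitute for either step, even for additive valuations.

\begin{thebibliography}{99}\small

\bibitem{AH} R. Aharoni and P. Haxell. Hall's theorem for hypergraphs.
\emph{J. Graph Theory} 35, 2000.

\bibitem{AK} S. Avvakumov and R. Karasev. Envy-free division using mapping
degree. \emph{Mathematika} 67, 2021.

\bibitem{BFHN} Y. Babichenko, M. Feldman, R. Holzman and V. V. Narayan. Fair
division via quantile shares. \emph{STOC}, 2024.

\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz. The difference between
consecutive primes, II. \emph{Proc. London Math. Soc.} 83, 2001.

\bibitem{BV} S. Barman and V. Viswanathan. Equitable colorings of
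vertex-weighted graphs. arXiv:2605.09320, 2026.

\bibitem{Bilo} V. Bil\`o, I. Caragiannis, M. Flammini, A. Igarashi, G. Monaco,
D. Peters, C. Vinci and W. S. Zwicker. Almost envy-free allocations with
connected bundles. \emph{Games Econ. Behav.} 131, 2022.

\bibitem{BB} A. Biswas and S. Barman. Fair division under cardinality
constraints. \emph{IJCAI}, 2018.

\bibitem{BFZ} P. V. M. Blagojevi\'c, F. Frick and G. M. Ziegler. Tverberg plus
constraints. \emph{Bull. London Math. Soc.} 46, 2014.

\bibitem{BZ} P. V. M. Blagojevi\'c and G. M. Ziegler. Beyond the Borsuk--Ulam
theorem: the topological Tverberg story. In \emph{A Journey Through Discrete
Mathematics}, Springer, 2017.

\bibitem{Budish} E. Budish. The combinatorial assignment problem: approximate
competitive equilibrium from equal incomes. \emph{J. Polit. Econ.} 119, 2011.

\bibitem{CKMS} B. R. Chaudhury, T. Kavitha, K. Mehlhorn and A. Sgouritsa. A
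little charity guarantees almost envy-freeness. \emph{SIAM J. Comput.} 50, 2021.

\bibitem{Chiarelli} N. Chiarelli, M. Krnc, M. Milani\v c, U. Pferschy,
N. Piva\v c and J. Schauer. Fair allocation of indivisible items with conflict
graphs. \emph{Algorithmica} 85, 2023.

\bibitem{Dupre} M. Dupr\'e la Tour. Balanced fair division for three agents under
general valuations and laminar constraints. arXiv:2608.09437, 2026.

\bibitem{DI} M. Dupr\'e la Tour and A. Igarashi. From cake-cutting and
necklace-splitting to fair division of indivisible items. arXiv:2608.04340, 2026.

\bibitem{EN} A. Engstr\"om and P. Nor\'en. Tverberg's theorem and graph coloring.
\emph{Discrete Comput. Geom.} 51, 2014.

\bibitem{Equbal} S. Equbal, R. Gurjar, A. Igarashi, Y. Kumar, P. Manurangsi,
S. Nath, R. Saxena, R. Vaish and H. Yoneda. Fair allocation under conflict
constraints. arXiv:2605.09930, 2026.

\bibitem{Gale} D. Gale. Equilibrium in a discrete exchange economy with money.
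\emph{Int. J. Game Theory} 13, 1984.

\bibitem{Haviv} I. Haviv. Fair allocation under conflict constraints via strong
colorability. arXiv:2607.01059, 2026.

\bibitem{HH} H. Hummel and M. L. Hetland. Fair allocation of conflicting items.
\emph{Auton. Agents Multi-Agent Syst.} 36, 2022. arXiv:2104.06280.

\bibitem{Igarashi} A. Igarashi. How to cut a discrete cake fairly. \emph{AAAI},
2023.

\bibitem{JMR} V. Jain, C. Mizgerd and S. Ravichandran. Thinned quantile shares
are universally feasible. arXiv:2605.04300, 2026.

\bibitem{Lipton} R. J. Lipton, E. Markakis, E. Mossel and A. Saberi. On
approximately fair allocations of indivisible goods. \emph{EC}, 2004.

\bibitem{MS} E. Markakis and M. Samaris. Leveraging matchings in constrained fair
division with a conflict graph. arXiv:2606.13083, 2026.

\bibitem{Meshulam} R. Meshulam. Domination numbers and homology.
\emph{J. Combin. Theory Ser. A} 102, 2003.

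\bibitem{PZ} G. Panina and R. \v Zivaljevi\'c. Envy-free division via
configuration spaces. arXiv:2102.06886, 2021.

\bibitem{Rosenfeld} M. Rosenfeld. Another approach to non-repetitive colorings of
graphs of bounded degree. \emph{Electron. J. Combin.} 27, 2020.

\bibitem{Spanier} E. H. Spanier. \emph{Algebraic Topology}, Section 6.9.
McGraw-Hill, 1966.

\bibitem{Talagrand} M. Talagrand. Concentration of measure and isoperimetric
inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81, 1995.

\bibitem{Volovikov} A. Yu. Volovikov. On a topological generalization of the
Tverberg theorem. \emph{Math. Notes} 59, 1996.

\bibitem{WW} I. M. Wanless and D. R. Wood. A general framework for hypergraph
coloring. \emph{SIAM J. Discrete Math.} 36, 2022.

\bibitem{Wdowinski} R. Wdowinski. Hall's theorem for reconfigurations and higher
dimensional topological connectedness. arXiv:2511.04863, 2025.

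\bibitem{YY} H. Yoneda and M. Yoneda. Fair division with soft conflicts.
arXiv:2602.20929, 2026.

\end{thebibliography}

\end{document}
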